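\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmMain}{Theorem \ref{th:main}}
\newtheorem*{thmTwist}{Theorem \ref{th:twist}}
\newtheorem*{thmFill}{Theorem \ref{th:fill}}
\newtheorem*{thmGen}{Theorem \ref{th:general}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\CX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the Clay--Pettet twisting theorem}
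\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clay and Pettet showed that high powers of the Dehn twists for two filling cyclic splittings of a free group generate a free group whose elements, apart from conjugates of powers of the generators, are hyperbolic and fully irreducible. We derive this from two elementary counts in a single Cayley tree, with no folding and no bounded cancellation.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Let $F_k$ be the free group of rank $k\geq 2$, and let $\CX$ be the set of conjugacy classes of its nontrivial proper free factors and nontrivial cyclic subgroups. An element of $\Out F_k$ is \emph{fully irreducible} if no free factor in $\CX$ is periodic under it. It is \emph{hyperbolic}, or \emph{atoroidal}, if no cyclic subgroup in $\CX$ is periodic; this is equivalent to hyperbolicity of the mapping torus \cite{Brinkmann}. Elements with both properties play the part of pseudo-Anosov mapping classes. Thurston built the latter from the Dehn twists about two curves that fill a surface \cite{Thurston}, and Clay and Pettet found the corresponding construction in $\Out F_k$ \cite[Theorem 5.3]{CP}.

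In their construction a curve is replaced by a \emph{cyclic tree} $T$, the Bass--Serre tree of a one-edge splitting of $F_k$ over $\BZ$. The tree is \emph{very small} if its edge group is maximal cyclic. Intersection number is replaced by the \emph{free volume} $\vol_T(H)$, which counts the $H$--orbits of edges with trivial $H$--stabilizer in the minimal subtree of a subgroup $H$. Two cyclic trees \emph{fill} if no member of $\CX$ has free volume zero in both. The purpose of this paper is to give a short proof of their theorem.

\begin{thmMain}[Clay--Pettet]
Suppose that the very small cyclic trees $T_1$ and $T_2$ fill, and let $\delta_1,\delta_2$ be their Dehn twists. There is an $N$ such that whenever $m,n\geq N$:
\begin{enumerate}
\item $\delta_1^m$ and $\delta_2^n$ freely generate a free group of rank two; and
\item each element of this group that is not conjugate in it to a power of $\delta_1^m$ or $\delta_2^n$ is hyperbolic and fully irreducible.
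\end{enumerate}
\end{thmMain}

We first describe the earlier work on groups generated by such twists.

\medskip
\noindent{\bf Folding:} The proof in \cite{CP} adapts a ping pong argument of Hamidi-Tehrani \cite{HT} to the function $\vol_{T_1}+\vol_{T_2}$ on $\CX$. It rests on an estimate for $\vol_{T_2}(\delta_1^n(H))$ \cite[Theorem 4.6]{CP}. To obtain the estimate, free volume is read off from a Stallings graph in a basis adapted to the splitting, separately for amalgams and HNN-extensions. The graph is then surgered, rewritten in a second basis and folded, and one tracks which of its pieces survive. We know of no other proof of (2) under the filling hypothesis.

\medskip
\noindent{\bf Hyperbolic complexes:} G\"ultepe \cite{Gultepe} obtains similar conclusions without taking powers. She assumes instead that the splittings are far apart in the free factor complex or the intersection graph, and she uses the hyperbolicity of these graphs.

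\medskip
\noindent{\bf Freeness:} Bering \cite{Bering} proves (1) for a larger class of twists, with an exponent depending only on $k$. Seo \cite{Seo} produces right-angled Artin groups from collections of twists. Neither theorem includes (2).

\medskip
Our simplification comes from never estimating the effect of $\delta_1$ on $\vol_{T_2}$. We fix one Cayley tree and play ping pong with $|H|$, the number of edges in the core graph of $H$. The first ingredient involves a single splitting.

\begin{thmTwist}
For each very small cyclic tree $T$, with Dehn twist $\delta$, there is a constant $K$ such that
\[ |H|+|\delta^n(H)|\ \geq\ (|n|-K)\vol_T(H) \]
for all nontrivial finitely generated $H\leq F_k$ and all $n\in\BZ$.
\end{thmTwist}

The model is the inequality
\[ i(\gamma,\alpha)+i(\delta_\beta^n(\gamma),\alpha)\ \geq\ |n|\,i(\gamma,\beta)\,i(\alpha,\beta) \]
for simple closed curves on a surface \cite{FLP,Ivanov}. For each edge $e$ counted by $\vol_T(H)$, the minimal subtree of $H$ runs a long way along the axis of $\Stab(e)$, either before or after twisting. The theorem follows by adding up these lengths. Overlap with an axis has been used as a measure of twisting by Alibegovi\'c \cite{Alibegovic} and by Clay and Pettet \cite{CP-rel}.

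The second ingredient involves no twists.

\begin{thmFill}
Let $T_1$ and $T_2$ be cyclic trees such that no nontrivial element of $F_k$ fixes a vertex in both. There is a constant $D$ such that
\[ |H|\ \leq\ D\bigl(\vol_{T_1}(H)+\vol_{T_2}(H)+\rank H\bigr) \]
for all nontrivial finitely generated $H\leq F_k$.
\end{thmFill}

For cyclic $H$ this is due to Kapovich and Lustig \cite[Theorem 1.4]{KL}. Clay and Pettet extend it to free factors, for filling trees, as a separate application of their folding technique \cite[Theorem 6.1]{CP}. We prove it directly, by cutting the core graph into arcs of bounded length. Together the two inequalities show that each member of $\CX$ is doubled in size by all high powers of one of the twists. This rules out periodic orbits. We do not recover the two-sided estimate of \cite[Theorem 4.6]{CP}, which has further uses in \cite{CP-cur}.

The statement in \cite{CP} allows arbitrary cyclic trees, and its proof begins by passing to very small ones. For general trees the free volume condition must be imposed after this passage, since otherwise the conclusion can fail (Example \ref{ex:fail}). Clay and Pettet also express filling in terms of invariant classes, in \cite[Lemma 2.5]{CP} and \cite[\S6.1]{CP-rel}. In that form no restriction on edge groups is needed, and the hypothesis is the weakest possible.

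\begin{thmGen}
Let $\delta_1,\delta_2$ be the Dehn twists of any two cyclic trees. The conclusion of Theorem \ref{th:main} holds if and only if no member of $\CX$ is fixed by both $\delta_1$ and $\delta_2$.
\end{thmGen}

Section \ref{sc:prelim} sets up notation. The two inequalities are proved in Sections \ref{sc:twist} and \ref{sc:fill}, and Theorem \ref{th:main} is deduced in Section \ref{sc:pingpong}. Up to that point we use only the basic theory of groups acting on trees \cite{Serre}. Section \ref{sc:general} treats edge groups that are not maximal cyclic.

\section{Preliminaries}\label{sc:prelim}

\subsection{Core graphs}\label{ssc:core}

Throughout, $G$, $G'$ and $H$ denote nontrivial finitely generated subgroups of $F_k$. Fix a basis of $F_k$ and let $\Lambda$ be its Cayley tree, with edges of length one. Let $\Lambda^H$ be the smallest nonempty $H$--invariant subtree. The \emph{core graph} $\Lambda^H/H$ is finite, has fundamental group $H$, and has no vertex of valence one. We write $|H|$ for its number of edges, which depends only on the conjugacy class of $H$. The core graph has at most $|H|$ vertices. If $H\leq G$ then $\Lambda^H\subseteq\Lambda^G$. If $H=\la h\ra$, then $\Lambda^H$ is the axis of $h$, and $h$ translates it by $|H|$.

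The next lemma is the usual pull-back argument \cite{Stallings}.

\begin{lem}\label{lm:overlap}
If $G\cap G'=1$, then $\Lambda^G\cap\Lambda^{G'}$ has at most $|G||G'|$ vertices. In particular its diameter is at most $|G||G'|$.
\end{lem}

\begin{proof}
Suppose vertices $x,y$ of the intersection have the same image in $\Lambda^G/G$ and the same image in $\Lambda^{G'}/G'$. The unique element of $F_k$ taking $x$ to $y$ then lies in $G\cap G'$, so $x=y$.
\end{proof}

\subsection{Cyclic trees and their twists}\label{ssc:twists}

Let $C=\la c\ra$ be infinite cyclic, and let $T$ be the Bass--Serre tree of a splitting
\[ F_k=A*_CB\qquad\text{or}\qquad F_k=\la A,t\mid t^{-1}ct=c'\ra,\quad c,c'\in A. \]
The vertex groups are finitely generated, because $F_k$ and $C$ are. Every edge of $T$ is a translate of an edge $e_0=[u,w]$ with $\Stab(e_0)=C$ and $\Stab(u)=A$. In the first case $\Stab(w)=B$, and in the second $w=tu$. We call $T$ \emph{very small} if $C$ is maximal cyclic in $F_k$. Then $C$ is malnormal, so the stabilizers of distinct edges intersect trivially.

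The \emph{Dehn twist} $\delta$ is the automorphism that is the identity on $A$ and satisfies $\delta(b)=cbc^{-1}$ for $b\in B$, respectively $\delta(t)=ct$. We use the same letter for its outer class. In both cases $\delta$ restricts to conjugation by $c$ on $\Stab(w)$. The following lemma is all we need to know about $\delta$ before Section \ref{sc:general}.

\begin{lem}\label{lm:action}
There is an automorphism of $T$, also written $\delta$, with $\delta(gx)=\delta(g)\delta(x)$ for $g\in F_k$ and $x\in T$. It fixes every edge at $u$, and it agrees with $c$ on the edges at $w$.
\end{lem}

\begin{proof}
Since $\delta$ preserves the stabilizers of $e_0$, $u$ and $w$, we may set $\delta(gx)=\delta(g)x$ for $x\in\{e_0,u,w\}$. When $w=tu$ these rules are consistent, as $\delta(t)u=cw=w$. The edges at $u$ are the $ae_0$ with $a\in A$ and, in the HNN case, the $at^{-1}e_0$. They are fixed because $\delta(a)=a$ and $\delta(t^{-1})e_0=t^{-1}c^{-1}e_0=t^{-1}e_0$. An edge at $w$ has the form $be_0$ with $b\in B$, or $te$ with $e$ an edge at $u$. Its image is $cbe_0$, respectively $cte$.
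\end{proof}

\subsection{Free volume and filling}\label{ssc:volume}

If $H$ fixes a vertex of $T$, let $T^H$ be one such vertex. Otherwise let $T^H$ be the smallest nonempty $H$--invariant subtree. It has finitely many $H$--orbits of edges and no vertex of valence one. An edge $e$ of $T^H$ is \emph{free} if $H\cap\Stab(e)=1$.

\begin{defi}[\cite{CP}]\label{def:fill}
The \emph{free volume} $\vol_T(H)$ is the number of $H$--orbits of free edges of $T^H$. Cyclic trees $T_1$ and $T_2$ \emph{fill} if $\vol_{T_1}(H)+\vol_{T_2}(H)>0$ for every $[H]\in\CX$.
\end{defi}

The free volume of $\la h\ra$ is the translation length of $h$ in $T$. So if $T_1$ and $T_2$ fill, no nontrivial element fixes a vertex in both.

\section{Growth under one twist}\label{sc:twist}

Let $T$ be a very small cyclic tree, with notation as in Section \ref{ssc:twists}, and let $\ell$ be the translation length of $c$ in $\Lambda$. For an edge $e$ of $T$, let $L_e\subset\Lambda$ be the axis of $\Stab(e)$. The \emph{overlap} $\ov_e(H)$ is the number of edges of $\Lambda^H\cap L_e$, which may be infinite. We bound overlaps from above and then from below.

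\begin{lem}\label{lm:upper}
Let $E$ be a set of edges of $T$ that lie in distinct $H$--orbits and have trivial stabilizer in $H$. Then $\sum_{e\in E}\ov_e(H)\leq\ell\,|H|$.
\end{lem}

\begin{proof}
Consider pairs $(\epsilon,e)$, where $e$ is an edge of $T$ and $\epsilon$ is an edge of $L_e$. There are $\ell$ orbits of pairs under $F_k$. As $F_k$ acts freely on $\Lambda$, each edge $\epsilon$ occurs in at most $\ell$ pairs. Hence the pairs with $\epsilon\subset\Lambda^H$ form at most $\ell|H|$ orbits under $H$. The sum counts those with $e\in E$, and by hypothesis no two of these are in the same $H$--orbit.
\end{proof}

\begin{lem}\label{lm:lower}
There is a constant $s=s(T)$ such that for every $H$, every edge $e$ of $T^H$ and every $n\in\BZ$,
\[ \ov_e(H)+\ov_{\delta^n(e)}(\delta^n(H))\ \geq\ \ell|n|-4s. \]
\end{lem}

\begin{proof}
Define an equivariant map $f\co\Lambda\to T$ by sending the vertex $g$ to $gu$ and extending linearly over edges. Each edge of $\Lambda$ crosses finitely many midpoints of edges of $T$. So there are finitely many $F_k$--orbits of pairs $(x,e')$ such that $f(x)$ is the midpoint of $e'$, and $d(x,L_{e'})$ is at most some constant $r$ for all of them. If $G$ fixes no vertex of $T$, then the $G$--invariant subtree $f(\Lambda^G)$ contains $T^G$. Thus, for any $G$:
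\begin{equation}\label{eq:near}
\Lambda^G\text{ comes within distance $r$ of $L_{e'}$, for each edge $e'$ of $T^G$.}
\end{equation}

Let $\pi\co\Lambda\to L_{e_0}$ be the nearest point projection. It is $1$--Lipschitz and commutes with $c$. It sends a subtree onto its intersection with $L_{e_0}$, or to a point if that intersection is empty. Therefore $\diam\pi(\Lambda^G)=\ov_{e_0}(G)$, and Lemma \ref{lm:overlap} gives $\diam\pi(L_{e'})\leq\ell^2$ for $e'\neq e_0$. Put $s=r+\ell^2$. By \eqref{eq:near}, if $e'\neq e_0$ is an edge of $T^G$, then each point of $\pi(L_{e'})$ is within $s$ of $\pi(\Lambda^G)$.

If $e=ge_0$, replacing $(H,e)$ by $(g^{-1}Hg,e_0)$ changes neither term in the lemma. So assume $e=e_0$. Since $T^H$ has no vertex of valence one, it contains edges $e_-$ at $u$ and $e_+$ at $w$, both different from $e_0$. By Lemma \ref{lm:action}, the tree $T^{\delta^n(H)}=\delta^n(T^H)$ contains $e_-$ and $c^ne_+$. Choose points $p_\pm\in\pi(L_{e_\pm})$, so that $c^np_+\in\pi(L_{c^ne_+})$. The previous paragraph, applied to $H$ and to $\delta^n(H)$, gives
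\[ d(p_-,p_+)\leq\ov_{e_0}(H)+2s,\qquad d(p_-,c^np_+)\leq\ov_{e_0}(\delta^n(H))+2s. \]
The two left sides add up to at least $d(p_+,c^np_+)=\ell|n|$.
\end{proof}

\begin{thm}\label{th:twist}
For each very small cyclic tree $T$, with Dehn twist $\delta$, there is a constant $K$ such that
\[ |H|+|\delta^n(H)|\ \geq\ (|n|-K)\vol_T(H) \]
for all nontrivial finitely generated $H\leq F_k$ and all $n\in\BZ$.
\end{thm}

\begin{proof}
Let $E$ consist of one edge from each $H$--orbit of free edges of $T^H$. Lemma \ref{lm:upper} applies to $H$ and $E$, and also to $\delta^n(H)$ and $\delta^n(E)$. Summing Lemma \ref{lm:lower} over $E$ therefore gives
\[ \ell\bigl(|H|+|\delta^n(H)|\bigr)\geq(\ell|n|-4s)\vol_T(H). \]
Take $K=4s/\ell$.
\end{proof}

\section{Size versus free volume}\label{sc:fill}

We now show that a large core graph of small rank has large free volume in one of two filling trees.

\begin{thm}\label{th:fill}
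Let $T_1$ and $T_2$ be cyclic trees such that no nontrivial element of $F_k$ fixes a vertex in both. There is a constant $D$ such that
\[ |H|\ \leq\ D\bigl(\vol_{T_1}(H)+\vol_{T_2}(H)+\rank H\bigr) \]
for all nontrivial finitely generated $H\leq F_k$.
\end{thm}

\begin{proof}
For a vertex $v$ of $T_1$ or $T_2$, write $\Lambda_v=\Lambda^{\Stab(v)}$. There are finitely many conjugacy classes of vertex stabilizers. So Lemma \ref{lm:overlap} provides a constant $D_0$ with
\begin{equation}\label{eq:transverse}
\diam(\Lambda_{v_1}\cap\Lambda_{v_2})\leq D_0\qquad\text{for all vertices $v_1\in T_1$ and $v_2\in T_2$.}
\end{equation}
If $v$ and $v'$ are joined by an edge of $T_i$, then $\Lambda_v$ and $\Lambda_{v'}$ both contain the axis of its stabilizer. Hence the union of the $\Lambda_v$ over the vertices of $T_i^H$ is an $H$--invariant subtree, and so it contains $\Lambda^H$. In other words, for each $i$ the subtrees
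\[ Y_v=\Lambda^H\cap\Lambda_v,\qquad v\text{ a vertex of }T_i^H, \]
cover $\Lambda^H$.

Suppose $Y_v$ is nonempty and bounded. It is invariant under $H\cap\Stab(v)$, so this group is trivial. It follows that $T_i^H$ is not a point and that $v$ is an endpoint of a free edge. Thus $T_i^H$ has at most $2\vol_{T_i}(H)$ orbits of such vertices.

Let $\rho=\rank H$. We \emph{mark} the following $H$--orbits of vertices of $\Lambda^H$:
\begin{itemize}
\item the orbits of branch points, of which there are at most $2\rho-2$, or one arbitrary orbit if $\rho=1$;
\item for $i=1,2$ and each orbit of vertices $v\in T_i^H$ with $Y_v$ nonempty and bounded, the orbit of one vertex of $Y_v$.
\end{itemize}
Every nonempty $Y_v$ is now unbounded or contains a marked point. The number $V$ of marked orbits is at most $2(\rho+\vol_{T_1}(H)+\vol_{T_2}(H))$. By Euler characteristic, their images cut the core graph into $V+\rho-1$ arcs. It suffices to show that each arc has length at most $4D_0$, for then we may take $D=12D_0$.

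Let $\sigma\subset\Lambda^H$ be a segment with no marked point in its interior, and let $i\in\{1,2\}$. The midpoint of $\sigma$ lies in some $Y_v$ with $v\in T_i^H$. Being unbounded or containing a marked point, $Y_v$ is not contained in the interior of $\sigma$. As $\Lambda^H$ does not branch there, the subtree $Y_v$ contains an endpoint of $\sigma$, and hence half of $\sigma$. Apply this to $\sigma$ with $i=1$, and then to the resulting half with $i=2$. We find that a quarter of $\sigma$ lies in some $\Lambda_{v_1}\cap\Lambda_{v_2}$. By \eqref{eq:transverse}, the length of $\sigma$ is at most $4D_0$.
\end{proof}

\section{Ping pong with core graphs}\label{sc:pingpong}

Let $T_1$ and $T_2$ be very small cyclic trees that fill, with Dehn twists $\delta_1$ and $\delta_2$. Let $K$ be a constant for which Theorem \ref{th:twist} holds for both trees, let $D$ be given by Theorem \ref{th:fill}, and set
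\[ N=K+3(k+2)D. \]

\begin{lem}\label{lm:double}
For each $[H]\in\CX$ there is an $i\in\{1,2\}$ such that $|\delta_i^n(H)|\geq2|H|$ whenever $|n|\geq N$.
\end{lem}

\begin{proof}
Choose $i$ so that $\vol_{T_i}(H)$ is the larger of the two free volumes. It is at least $1$ because the trees fill. Since $\rank H\leq k$, Theorem \ref{th:fill} gives $|H|\leq(k+2)D\vol_{T_i}(H)$. For $|n|\geq N$, Theorem \ref{th:twist} then gives
\[ |H|+|\delta_i^n(H)|\geq3(k+2)D\vol_{T_i}(H)\geq3|H|.\qedhere \]
\end{proof}

What remains is a form of Hamidi-Tehrani's ping pong with a size function \cite[Lemma 2.4]{HT}.

\begin{thm}[Clay--Pettet]\label{th:main}
Suppose that the very small cyclic trees $T_1$ and $T_2$ fill, and let $\delta_1,\delta_2$ be their Dehn twists. There is an $N$ such that whenever $m,n\geq N$:
\begin{enumerate}
\item $\delta_1^m$ and $\delta_2^n$ freely generate a free group of rank two; and
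\item each element of this group that is not conjugate in it to a power of $\delta_1^m$ or $\delta_2^n$ is hyperbolic and fully irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
Take $N$ as above, and map the free group on $x,y$ to $\Out F_k$ by $x\mapsto\delta_1^m$ and $y\mapsto\delta_2^n$. A word that is not conjugate to a power of $x$ or $y$ is conjugate to
\[ x^{a_1}y^{b_1}\cdots x^{a_q}y^{b_q}, \]
with $q\geq1$ and all exponents nonzero. Suppose the image $\phi$ of this word has a periodic point in $\CX$. Applying the syllables of a power of $\phi$ one at a time, we obtain a closed cycle in $\CX$. Its steps are alternately powers of $\delta_1$ and of $\delta_2$, with exponents of absolute value at least $N$. Choose $[H]$ on the cycle with $|H|$ maximal. Its two neighbors are $[\delta_1^a(H)]$ and $[\delta_2^b(H)]$ for some $|a|,|b|\geq N$. By Lemma \ref{lm:double} one of them is larger than $H$, a contradiction. So $\phi$ has no periodic point in $\CX$; that is, $\phi$ is hyperbolic and fully irreducible.

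In particular, every word in the kernel is conjugate to a power of $x$ or $y$. If $x^p$ were in the kernel with $p\neq0$, then so would be $x^pyx^{-p}y^{-1}$, which is not such a word. The same holds for $y$. Hence the kernel is trivial, and both (1) and (2) follow.
\end{proof}

\begin{rmk}
Only two twists are involved at the largest point of the cycle. The same proof therefore applies to any finite family of very small cyclic trees that fill in pairs.
\end{rmk}

\section{Arbitrary edge groups}\label{sc:general}

We finish by removing the assumption that the trees are very small. The first lemma is the easy direction of an observation that Clay and Pettet attribute to Handel \cite[Lemma 2.5]{CP}. We include a proof along the same lines.

\begin{lem}\label{lm:fixed}
Let $T$ be a cyclic tree with Dehn twist $\delta$. If $[H]\in\CX$ and $\vol_T(H)=0$, then $\delta$ fixes $[H]$.
\end{lem}

\begin{proof}
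On each vertex stabilizer $\delta$ agrees with an inner automorphism of $F_k$, so we may assume that $H$ fixes no vertex. Then $H$ is not cyclic. It is therefore a free factor, and so malnormal. Conjugate $H$ so that $e_0\subset T^H$. If $ge_0\subset T^H$, then since no edge is free, $H$ contains $c^p$ and $gc^pg^{-1}$ for some $p\geq1$. Malnormality gives $g\in H$. Thus $c\in H$, and $H$ is transitive on the edges of $T^H$. Consequently $H$ is generated by $H\cap\Stab(u)$, by $H\cap\Stab(w)$, and by those of its elements that take $u$ to $w$. The last kind occur only in the HNN case, and they lie in $tA$. On these three sets $\delta^{\pm1}$ acts by the identity, by conjugation by $c^{\pm1}$, and by left multiplication by $c^{\pm1}$. Hence $\delta(H)=H$.
\end{proof}

The next lemma is the reduction used in \cite[Remark 3.4]{CP}. It relies on two classical theorems. By Shenitzer \cite{Shenitzer}, if $F_k=A*_CB$ with $C$ infinite cyclic, then $C$ is a free factor of $A$ or of $B$. By Swarup \cite{Swarup}, if $F_k=\la A,t\mid t^{-1}ct=c'\ra$ with $c\neq1$, then $A=A_0*\la z\ra$, where one of $c,c'$ lies in $A_0$ and the other is conjugate in $A$ to $z$.

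\begin{lem}\label{lm:root}
In $\Out F_k$, the Dehn twist of any cyclic tree is a positive power of the Dehn twist of a very small cyclic tree.
\end{lem}

\begin{proof}
For an amalgam, replacing $(A,B,c)$ by $(B,A,c^{-1})$ does not change the outer class of $\delta$. So we may assume that $B=C*B_0$, and then $F_k=A*B_0$. For an HNN-extension, $\delta$ is unchanged if we replace $(t,c,c')$ by $(t^{-1},c'^{-1},c^{-1})$, or by $(ta,c,a^{-1}c'a)$ with $a\in A$. So we may assume that $c\in A_0$ and $A=A_0*\la c'\ra$, and then $F_k=A_0*\la t\ra$.

Write $c=d^p$ with $p\geq1$ and $\la d\ra$ maximal cyclic. The free factor $A$, respectively $A_0$, contains $c$ and hence contains $d$. Then $\delta$ is the $p$th power of the twist for the splitting
\[ A*_{\la d\ra}\bigl(\la d\ra*B_0\bigr),\qquad\text{respectively}\qquad\bigl\la A_0*\la z\ra,\,t\mid t^{-1}dt=z\bigr\ra.\qedhere \]
\end{proof}

\begin{thm}\label{th:general}
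Let $\delta_1,\delta_2$ be the Dehn twists of any two cyclic trees. The conclusion of Theorem \ref{th:main} holds if and only if no member of $\CX$ is fixed by both $\delta_1$ and $\delta_2$.
\end{thm}

\begin{proof}
A class fixed by both twists is fixed by $\delta_1^m\delta_2^n$, so (1) and (2) cannot both hold. Conversely, suppose there is no such class. By Lemma \ref{lm:root}, $\delta_i=\tau_i^{p_i}$, where $p_i\geq1$ and $\tau_i$ is the twist of a very small cyclic tree $T_i'$. No member of $\CX$ is fixed by both $\tau_1$ and $\tau_2$, so $T_1'$ and $T_2'$ fill by Lemma \ref{lm:fixed}. Apply Theorem \ref{th:main} to $\tau_1$ and $\tau_2$ with exponents $p_1m$ and $p_2n$.
\end{proof}

The following example shows that Theorem \ref{th:main} is false if the words ``very small'' are simply deleted.

\begin{ex}\label{ex:fail}
Let $S$ be a surface of genus $g\geq1$ with one boundary component. Choose a basis $a,b,a_2,b_2,\ldots,a_g,b_g$ of $F_{2g}=\pi_1(S)$ in which the boundary is $\partial=a^{-1}b^{-1}ab\,[a_2,b_2]\cdots[a_g,b_g]$. Let $T_1$ be the tree of the HNN-extension with stable letter $b$, edge group $\la a^2\ra$, and vertex group $\la a,\,b^{-1}a^2b,\,a_2,\ldots,b_g\ra$. Its twist $\delta_1$ sends $b$ to $a^2b$, and it is induced by the square of the Dehn twist about a simple closed curve $\alpha\subset S$. Let $T_2$ be dual to a simple closed curve that fills $S$ together with $\alpha$.

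The group $\la\delta_1,\delta_2\ra$ contains a pseudo-Anosov mapping class \cite{Thurston}. Such a class is fully irreducible \cite{BH}, and the only members of $\CX$ that it fixes are the classes of subgroups of $\la\partial\ra$. By Lemma \ref{lm:fixed}, no other member of $\CX$ can have free volume zero in both trees. By Britton's lemma, $\partial$ has translation length $2$ in $T_1$. So $T_1$ and $T_2$ satisfy Definition \ref{def:fill}. Yet both twists fix the conjugacy class of $\partial$, and no element of $\la\delta_1,\delta_2\ra$ is hyperbolic.
\end{ex}

\end{document}
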